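\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{a4wide}

\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Itgr}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Op}{\mathrm{Op}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\title{The remainder in Connes' trace theorem for Carnot manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
McDonald proved that the eigenvalue sums of a pseudodifferential operator of order $-Q$ on a compact Carnot manifold of homogeneous dimension $Q$ equal $Q^{-1}\Res(T)\log N+O(1)$. He conjectured a Weyl law with a power-saving remainder for self-adjoint $T$. We prove this conjecture on every compact Carnot manifold, without ellipticity, after the necessary separation of positive and negative eigenvalues. The $O(1)$ term for the positive and negative parts of $T$ becomes a constant plus $O(N^{-\gamma})$. If the manifold is locally a graded group, as contact manifolds are, every $\gamma<1/(Q+1)$ is admissible, and this threshold is optimal. We also construct a Carnot manifold of depth three on which the threshold is strictly smaller.
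\end{abstract}

\maketitle

\section{Introduction}
Connes' trace theorem \cite{Connes} was extended to the van Erp--Yuncken calculus \cite{vEY2} of a Carnot manifold by McDonald \cite{McD}. Our first aim is to replace the bounded error in that theorem, for self-adjoint operators, by a constant and a power-saving remainder (Theorem \ref{main}). Our second aim is to find out how large the saving can be (Theorem \ref{optimal}).

A commutative model shows what to expect. Give $\Rl^d$ dilations of homogeneous dimension $Q$, and let $f\sim f_0+f_1+\cdots$ be a real polyhomogeneous function of order $-Q$. By homogeneity,
\[
    |\{f_0>s\}|=cs^{-1},\qquad s>0,
\]
where $Qc$ is the integral of $(f_0)_+$ over the unit sphere. Thus the residue of a positive part is the volume of a superlevel set. This description still makes sense on a noncommutative group, with the Plancherel trace in place of volume. If $f_0$ vanishes on an open cone on which $f_1>0$, that cone contributes about $s^{-Q/(Q+1)}$ to $|\{f>s\}|$. So a relative error $s^{1/(Q+1)}$ is the best that one can hope for without ellipticity.

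To treat an operator $T$, we compare the Riesz mean $\Tr(T-s)_+$ with the Riesz means of its symbols on the osculating groups. We use the coherent state inequalities of Berezin \cite{Berezin} and Lieb \cite{Lieb}. See \cite{Frank} for their use in Weyl's law, and \cite{BFF} for coherent states on graded groups. These inequalities need no smoothness of the spectral projections of the symbol and no representation theory. The work lies in making them accurate to second order when the osculating group varies from point to point.

On manifolds that are locally graded groups, this gives the exponent of the commutative model. In general it gives a smaller one, and some loss is unavoidable. In depth three, a Lie bracket that is invisible in the osculating groups can move many eigenvalues through an Aharonov--Bohm flux.

\section{Background material and main results}
\subsection{Carnot manifolds}
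Throughout, $(M,H)$ is a compact Carnot manifold without boundary, of dimension $d$ and depth $\ell$. That is, $0=H^0\subseteq H^1\subseteq\cdots\subseteq H^\ell=TM$ are sub-bundles whose sections satisfy $[H^j,H^k]\subseteq H^{j+k}$, and $H^{\ell-1}\neq TM$. The homogeneous dimension is $Q=\sum_k k\,\mathrm{rank}(H^k/H^{k-1})$.

We call $(M,H)$ \emph{flat} if it is locally isomorphic to a graded nilpotent Lie group with its left-invariant filtration. Trivially filtered manifolds and graded nilmanifolds are flat. So are foliations, contact manifolds and Engel manifolds, by their classical normal forms. Put $m=1$ if $(M,H)$ is flat and $m=\ell$ otherwise, and set
\begin{equation}\label{exponent}
    \gamma_H:=\frac{2}{m(Q+2)+\max\{Q,2m-2\}}.
\end{equation}
In particular, $\gamma_H=1/(Q+1)$ in the flat case.

\subsection{The trace theorem with remainder}
We write $\Psi^{k}_H(M)$ for the van Erp--Yuncken operators of order $k$. They act on $L_2(M)$, defined with a fixed smooth positive density. The eigenvalues $\lambda(n,T)$, $n\geq0$, of a compact operator are listed with multiplicity in order of non-increasing modulus. McDonald's theorem \cite[Theorems 2.2 and 2.3]{McD} states that
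\begin{equation}\label{mcdonald}
    \sum_{n=0}^N\lambda(n,T)=\frac{\Res(T)}{Q}\log N+O(1),\qquad T\in\Psi^{-Q}_H(M),
\end{equation}
where $\Res$ is the residue of Dave--Haller \cite{DH} and Couchet--Yuncken \cite{CY}.

The positive and negative parts $T_\pm$ of a self-adjoint $T$ need not be pseudodifferential, and \cite[Section 2.5]{McD} leaves open how to define their residues. We define $\Res(T_\pm)\geq0$ in terms of the symbol of $T$ in Definition \ref{resdef}. The next theorem is proved in Section \ref{proof_section}.

\begin{theorem}\label{main}
Let $(M,H)$ be a compact Carnot manifold, let $T\in\Psi_H^{-Q}(M)$ be self-adjoint, and let $0<\gamma<\gamma_H$. Then $\Res(T)=\Res(T_+)-\Res(T_-)$, and there are constants $C_\pm$ and $C_0$ such that
\begin{align}
    \sum_{n=0}^N\lambda(n,T_\pm)&=\frac{\Res(T_\pm)}{Q}\log N+C_\pm+O(N^{-\gamma}),\label{sums}\\
    \lambda(n,T_\pm)&=\frac{\Res(T_\pm)}{Q}\,n^{-1}+O(n^{-1-\gamma/2}),\label{weyl}\\
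    \sum_{n=0}^N\lambda(n,T)&=\frac{\Res(T)}{Q}\log N+C_0+O(N^{-\gamma/2}).\label{signed}
\end{align}
\end{theorem}

The proof of \eqref{sums} and \eqref{weyl} is unchanged if all kernels are matrix-valued. Applied to $\left(\begin{smallmatrix}0&T\\T^*&0\end{smallmatrix}\right)$, it gives asymptotics of the same form for the singular values of an arbitrary $T\in\Psi^{-Q}_H(M)$.

The second theorem, proved in Section \ref{optimal_section}, says that $\gamma_H$ is optimal on every flat manifold, and that flatness cannot simply be dropped.

\begin{theorem}\label{optimal}
\leavevmode
\begin{enumerate}[{\rm (i)}]
\item On every compact Carnot manifold there is a positive $T\in\Psi^{-Q}_H(M)$ for which \eqref{sums} fails for all $\gamma>\frac1{Q+1}$.
\item There is a Carnot structure of depth three on the $7$-torus, with $Q=13$, such that for every $\gamma>\frac1{20}$ the formula \eqref{sums} fails for some self-adjoint $T\in\Psi^{-Q}_H(M)$.
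\end{enumerate}
\end{theorem}

\subsection{Relation to earlier Weyl laws, and open problems}
Conjecture 1 of \cite{McD} predicts that $\lambda(n,T)=Q^{-1}\Res(T)n^{-1}+O(n^{-1-\delta})$ for some $\delta>0$ when $T$ is self-adjoint. For $T\geq0$ or $T\leq0$ this is \eqref{weyl}. For indefinite $T$ the two signs must be separated. Indeed, if $\Res(T_+)$ and $\Res(T_-)$ are both positive, then \eqref{weyl} shows that $n\lambda(n,T)$ has two distinct limit points. The operator $S_1^Q-S_2^Q$, in the notation of Subsection \ref{universal}, is an example. So \eqref{weyl} is the correct general form of the conjecture.

For the trivial filtration, the leading term in \eqref{weyl} is due to Birman and Solomyak \cite{BS}. Remainders were studied by Andreev \cite{Andreev} and Ivrii \cite[Section 11.8]{Ivrii}, and we claim no novelty for \eqref{weyl} in that case. An error $O(n^{-1-\delta})$ in \eqref{weyl}, with $\delta\leq1$, implies \eqref{sums} with $\gamma=\delta$. By Theorem \ref{optimal}(i), the value $\delta=1/d$ quoted in \cite{McD} therefore needs some hypothesis on the symbol.

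For other filtrations, Dave and Haller \cite{DH} found the leading term for Rockland differential operators. Liu, McDonald, Sukochev and Zanin \cite{LMSZ} treated weighted negative powers of such operators on graded groups, and expressed the constant through the trace of the group von Neumann algebra, as we do. Ponge \cite{Ponge1} proved an abstract Birman--Solomyak formula for spectral triples. He used it in \cite{Ponge2} to recover the classical formula, and applications to Carnot manifolds are announced in \cite{Ponge1}. These results identify limits and give no rate.

Several questions remain open. We do not reach the endpoint $\gamma=1/(Q+1)$. We do not know the best exponent in \eqref{weyl}, which on flat manifolds lies between $1/(2Q+2)$ and $1/(Q+1)$. Nor do we know the best exponent in \eqref{sums} on non-flat manifolds, even in depth two. For the manifold of Theorem \ref{optimal}(ii) it lies between $1/29$ and $1/20$, whereas $1/(Q+1)=1/14$.

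\section{Preliminaries on counting functions}
Let $\Mc$ be a von Neumann algebra with a faithful normal semifinite trace $\tau$. For a self-adjoint $\tau$-measurable operator $A$ and $s>0$, put
\[
    n(s,A):=\tau(1_{(s,\infty)}(A)),\qquad R(s,A):=\tau((A-s)_+)=\int_s^\infty n(v,A)\,dv.
\]
On $L_2(M)$ the trace is $\Tr$. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for the trace norm.

We use the following standard facts; see \cite{FK}. First, $n(s+t,A+B)\leq n(s,A)+n(t,B)$. Second, if $\Pi$ is a projection and $\|B(1-\Pi)\|\leq t$, then $n(t,\pm B)\leq\tau(\Pi)$. Third, for bounded $A$,
\begin{equation}\label{variational}
    R(s,A)=\sup\{\tau(\Gamma(A-s))\;:\;0\leq\Gamma\leq1,\ \tau(\Gamma)<\infty\}.
\end{equation}
In particular, $R(s,A)$ is monotone and convex in $A$.

\begin{lemma}\label{stability}
Let $\gamma>0$. Suppose that $n(v,A')\leq C/v$ for all $v>0$, and that $\|(A-A')(1-\Pi)\|\leq Cs^{1+\gamma}$ for a projection $\Pi$ with $\tau(\Pi)\leq Cs^{\gamma-1}$. Then, for small $s$ and $s\leq t\leq2s$,
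\[
    \int_s^t n(v,A)\,dv=\int_s^t n(v,A')\,dv+O(s^\gamma).
\]
\end{lemma}
\begin{proof}
Integrate $n(v+Cs^{1+\gamma},A')-\tau(\Pi)\leq n(v,A)\leq n(v-Cs^{1+\gamma},A')+\tau(\Pi)$ over $[s,t]$.
\end{proof}

\section{Preliminaries on the van Erp--Yuncken calculus}
\subsection{Exponential coordinates}\label{coordinates}
Cover $M$ by finitely many open sets $U$, each carrying a frame $X_1,\dots,X_d$ with weights $w_1\leq\dots\leq w_d=\ell$, such that the $X_j$ with $w_j\leq k$ span $H^k$. In the flat case we take left-invariant frames. Choose real $\chi_U\in C_c^\infty(U)$ with $\sum_U\chi_U^2=1$.

We regard operators as acting on half-densities, which we trivialise over $U$ by the density dual to the frame. This density is written $dx$ or $dp$. Base points always range over a fixed compact neighbourhood of $\mathrm{supp}\,\chi_U$ in $U$, and all estimates are uniform in them.

On $\Rl^d$ let $\delta_tz=(t^{w_j}z_j)_j$ and $|z|=\max_j|z_j|^{1/w_j}$. The frame identifies the osculating group $G_p$ at $p$ with $\Rl^d$ in exponential coordinates, with Lebesgue measure as Haar measure. We write $a\cdot_pz$, or just $az$, for its product. For small $a,z$ define $\phi_p$ and $\Xi_p$ by
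\[
    \phi_p(a)=\exp\Big(\sum_ja_jX_j\Big)p,\qquad \phi_p(az)=\phi_{\phi_p(a)}(\Xi_p(a,z)).
\]
Note that $x=\phi_p(a)$ if and only if $p=\phi_x(-a)$. Also $\Xi_p(a,0)=0$ and $\Xi_p(0,z)=z$. In the flat case $\Xi_p(a,z)=z$.

The maps $(p,z,\lambda)\mapsto(p,\phi_p(\delta_\lambda z),\lambda)$ define charts of the tangent groupoid $\Tb_HM$. Since the groupoid operations are smooth \cite{vEY1},
\begin{equation}\label{groupoid}
    \delta_\lambda^{-1}\Xi_p(\delta_\lambda a,\delta_\lambda z)\ \text{ extends smoothly to $\lambda=0$, where it equals $z$.}
\end{equation}
The inverse of $z\mapsto\Xi_p(a,z)$ has the same property.

In the non-flat case we have $m=\ell\geq2$. Let $N_p(a)$ then be the block of the matrix $\partial_z\Xi_p(a,0)$ that maps the coordinates of weight $1$ to those of weight $\ell$, extended by zero. In the flat case let $N_p(a)=0$. Any product of two such matrices vanishes.

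From now on, an $O$-estimate for a function of the group variable $z$ includes the same estimate for each $z$-derivative, on bounded sets.

\begin{lemma}\label{taylor}
Let $r$ be small, $|a|\leq r$ and $0<\lambda\leq r$. Assume that $\theta:=\lambda(r/\lambda)^m\leq1$. Then $N_p(a)$ and its $p$-derivatives are $O(r^m)$, and
\[
    \delta_\lambda^{-1}\Xi_p(a,\delta_\lambda z)=z+\lambda^{1-m}N_p(a)z+O(\theta\lambda/r).
\]
The inverse of this function of $z$ has the same expansion with $-N_p(a)$ in place of $N_p(a)$.
\end{lemma}
\begin{proof}
Only the non-flat case needs proof. Let $f(a,z)$ be the $j$th component of $\Xi_p(a,z)-z$. By \eqref{groupoid}, every monomial in its Taylor series at the origin has weight at least $w_j+1$. Hence, writing $[\beta]=\sum_iw_i\beta_i$,
\[
    \partial_z^\beta f(a,0)=O(r^{(w_j+1-[\beta])_+}),
\]
and likewise for the $p$-derivatives. This gives the bound on $N_p(a)$.

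Expand $\lambda^{-w_j}f(a,\delta_\lambda z)$ in $z$ up to ordinary degree $w_j$. The constant term vanishes. The remainder and the terms with $[\beta]>w_j$ are $O(\lambda)$. Each other term is $O(\lambda(r/\lambda)^{w_j+1-[\beta]})$. The last exponent is at most $m-1$ unless $w_j=\ell$ and $[\beta]=1$, and these exceptional terms make up $\lambda^{1-m}N_p(a)z$. This proves the expansion.

The same argument applies to the inverse, with some block $N'_p(a)$. As $\theta\leq1$, both maps are bounded on bounded sets together with their derivatives. Composing them gives $\lambda^{1-m}(N_p(a)+N'_p(a))=O(\theta\lambda/r)$.
\end{proof}

\subsection{Operators at a single scale}\label{single}
Let $\Mc_p$ be the algebra of bounded operators on $L_2(G_p)$ commuting with left translations. For compactly supported kernels $k(x,z)$ and $\kappa(z)$, define operators on $M$ and on $G_p$ by
\[
    \Op_\lambda(k)u(x)=\int k(x,z)u(\phi_x(\delta_\lambda z))\,dz,\qquad
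    \Op^p_\lambda(\kappa)f(a)=\int\kappa(z)f(a\,\delta_\lambda z)\,dz.
\]
The first is defined for small $\lambda$, the second for all $\lambda>0$. The Plancherel trace $\tau_p$ on $\Mc_p$ satisfies $\tau_p(\Op_\lambda^p(\kappa))=\lambda^{-Q}\kappa(0)$ for smooth $\kappa$. A change of frame rescales $\tau_p$ and $dp$ by reciprocal factors, so $\tau_p\,dp$ is independent of the frame.

Let $K$ be a common multiple of the weights, and put
\[
    \Delta=1+\sum_{U,j}(\chi_UX_j^{K/w_j})^*(\chi_UX_j^{K/w_j}),\qquad P=\Delta^{1/2K}.
\]
Then $\Delta$ is a positive Rockland operator of order $2K$. Let $\Delta_p$ be its principal symbol on $G_p$, and let $P_p=\Delta_p^{1/2K}$.

We use the following results of Dave and Haller \cite[Theorems 1 and 2]{DH}. We have $P^\alpha\in\Psi_H^\alpha(M)$ for all $\alpha$, and $\Tr(e^{-t\Delta})=O(t^{-Q/2K})$. Moreover $\tau_p(e^{-t\Delta_p})=q_0(p)t^{-Q/2K}$ with $q_0$ smooth and positive, and the residue density of $P^{-Q}$ is a positive multiple of $q_0\,dp$. In particular,
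\begin{equation}\label{rockland}
    \Tr(1_{[0,u]}(P))\leq Cu^Q,\qquad \tau_p(1_{[0,u]}(P_p))\leq Cu^Q,\qquad u>0.
\end{equation}

\begin{lemma}\label{scale}
Let $k=O(\varepsilon)$ be supported in a fixed compact set. Then for every $j\geq0$,
\[
    \|\Op_\lambda(k)(1+\lambda P)^j\|\leq C_j\varepsilon,\qquad \|\Op_\lambda(k)\|_1\leq C\varepsilon\lambda^{-Q}.
\]
The same holds for $\Op^p_\lambda$ and $P_p$, for all $\lambda>0$.
\end{lemma}
\begin{proof}
Schur's test gives the case $j=0$. By \eqref{groupoid}, the pullback of $\lambda^{w_i}X_i$ under $z\mapsto\phi_x(\delta_\lambda z)$ is smooth up to $\lambda=0$. Integration by parts in $z$ therefore shows that $\Op_\lambda(k)(1+\lambda^{2K}\Delta)^n=\Op_\lambda(k_n)$ with $k_n=O(\varepsilon)$. This gives the first bound for all $j$. The second follows because $\|(1+\lambda P)^{-Q-1}\|_1\leq C\lambda^{-Q}$ by \eqref{rockland}. The proof on $G_p$ is the same.
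\end{proof}

\section{The residues of the positive and negative parts}
Fix a self-adjoint $T\in\Psi_H^{-Q}(M)$. We use the Debord--Skandalis representation \cite{DS}, in the form given in \cite[Lemma 4.5 and Definition 4.6]{McD}. There is a smooth properly supported kernel on $\Tb_HM$ whose restrictions $K_\lambda$ to $M\times M\times\{\lambda\}$ satisfy
\[
    T=\int_0^1\lambda^QK_\lambda\,\frac{d\lambda}{\lambda}.
\]
Averaging this kernel with its adjoint, we may assume that every $K_\lambda$ is self-adjoint. For small $\lambda$ we have locally $K_\lambda=\Op_\lambda(k(\cdot,\cdot,\lambda))$, where $k(x,z,\lambda)$ is smooth up to $\lambda=0$ and has bounded support in $z$. Put $\kappa_p(z)=k(p,z,0)$. The operators $\Op^p_\lambda(\kappa_p)$ are then self-adjoint as well.

For a bounded interval $I\subset(0,\infty)$ let
\[
    T^I=\int_{I\cap(0,1)}\lambda^QK_\lambda\,\frac{d\lambda}{\lambda},\qquad
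    \sigma_p^I=\int_I\lambda^Q\Op_\lambda^p(\kappa_p)\,\frac{d\lambda}{\lambda}.
\]
If $I\subseteq(h,\infty)$ with $h\geq0$, integrating the first bound of Lemma \ref{scale} gives
\begin{equation}\label{tail}
    \|T^I1_{(u,\infty)}(P)\|+\|\sigma_p^I1_{(u,\infty)}(P_p)\|\leq C_ju^{-Q}(1+hu)^{-j},\qquad u>0,\ j\geq0.
\end{equation}
Take $u=h^{-1/2}$ and let $h\to\infty$. By \eqref{rockland}, the operators $\sigma_p^{(0,h)}$ converge in measure to a self-adjoint $\tau_p$-measurable operator $\sigma_p=\sigma_p^{(0,\infty)}$. This is the homogeneous principal symbol of $T$ at $p$. The bound \eqref{tail} persists for unbounded $I$. With $h=0$ it gives
\begin{equation}\label{weak}
    n(s,\pm T^I)+n(s,\pm\sigma_p^I)\leq C/s\qquad\text{for all $I$ and all $s>0$.}
\end{equation}

The dilation $\delta_t$ induces an automorphism of $\Mc_p$ that sends $\Op_\lambda^p(\kappa)$ to $\Op^p_{t\lambda}(\kappa)$. It multiplies both $\tau_p$ and $\sigma_p$ by $t^{-Q}$. Therefore
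\begin{equation}\label{homogeneity}
    n(s,\pm\sigma_p)=s^{-1}n(1,\pm\sigma_p).
\end{equation}

\begin{definition}\label{resdef}
The residues of the positive and negative parts of $T$ are
\[
    \Res(T_\pm):=Q\int_M\tau_p\big(1_{(1,\infty)}(\pm\sigma_p)\big)\,dp.
\]
\end{definition}

For bounded $I$, the operators $\sigma_p^I$ on $L_2(\Rl^d)$ depend strongly continuously on $p$. So this integrand, and those below, are measurable. Formula \eqref{weyl} will show that $\Res(T_\pm)$ does not depend on the choice of $K_\lambda$. For the trivial filtration, $\sigma_p$ is the Fourier multiplier given by the usual principal symbol, and $\Res(T_\pm)$ is Wodzicki's integral applied to the positive or negative part of that symbol.

\section{Coherent states}
Fix one of the sets $U$ and write $\chi=\chi_U$. Choose a real even function $w\in C_c^\infty(\{|a|<1\})$ with $\int w^2=1$. For small $r$ let $w_r(a)=r^{-Q/2}w(\delta_r^{-1}a)$. Let $J(p,a)$ be the Jacobian of $p\mapsto\phi_p(a)$, and define $W_p:L_2(M)\to L_2(G_p)$ by
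\[
    (W_pu)(a)=w_r(a)J(p,a)^{1/2}(\chi u)(\phi_p(a)).
\]
Integrating $|W_pu(a)|^2$ first in $p$ and then in $a$ gives the exact identity
\begin{equation}\label{resolution}
    \int_UW_p^*W_p\,dp=\chi^2.
\end{equation}
The operator $W_pW_p^*$ is multiplication by $w_r(a)^2$ times a smooth function of $(p,a)$ that equals $\chi(p)^2$ at $a=0$. For $0\leq A\in\Mc_p$ of finite trace, we can compute the Hilbert--Schmidt norm of $A^{1/2}W_p$ from the convolution kernel of $A^{1/2}$. Since $w$ is even, the result is
\begin{equation}\label{mass}
    \Tr(W_p^*AW_p)=\big(\chi(p)^2+O(r^2)\big)\tau_p(A).
\end{equation}

The first order term in Lemma \ref{taylor} need not have mean zero in $a$. However, its mean is an infinitesimal automorphism of $G_p$, and so it can be absorbed without changing any spectrum. Put
\[
    \bar N_p=\int w_r(a)^2N_p(a)\,da,\qquad \alpha_{p,\lambda}=1+\lambda^{1-m}\bar N_p,\qquad A_{p,\lambda}=\Op_\lambda^p(\kappa_p\circ\alpha_{p,\lambda}).
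\]
The map $\bar N_p$ vanishes on commutators, has central range, and has square zero. Thus $\alpha_{p,1}$ is an automorphism of $G_p$ of determinant one. Moreover $\alpha_{p,\lambda}=\delta_\lambda^{-1}\alpha_{p,1}\delta_\lambda$. Hence a single trace-preserving automorphism of $\Mc_p$ sends $\Op_\lambda^p(\kappa_p)$ to $A_{p,\lambda}$ for every $\lambda$.

\begin{lemma}\label{symbols}
Let $0<\lambda\leq r$ and $\theta=\lambda(r/\lambda)^m\leq1$. Put $e_\lambda=(\lambda/r)^2+\theta^2$.
\begin{enumerate}[{\rm (i)}]
\item There is an operator $B_{p,\lambda}=\chi(p)^2A_{p,\lambda}+\Op^p_\lambda(O(e_\lambda))$ such that
\[
    \Tr(\Pi W_pK_\lambda W_p^*)=\tau_p(\Pi B_{p,\lambda})
\]
for every projection $\Pi\in\Mc_p$ of finite trace.
\item We have $\int_UW_p^*A_{p,\lambda}W_p\,dp=\chi^2K_\lambda+\Op_\lambda(O(e_\lambda))$.
\end{enumerate}
The error kernels are supported in a fixed compact set.
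\end{lemma}
\begin{proof}
We will use the inequalities $r\leq\theta$ and $\lambda\leq\theta\lambda/r\leq e_\lambda$. The claim about supports follows from the formulas below, because both maps in Lemma \ref{taylor} and the maps $\alpha_{p,\lambda}^{\pm1}$ are uniformly bounded on bounded sets.

We begin with an averaging rule. Let $\Omega(a,z)=w_r(a)w_r(a\,\delta_\lambda z)$. Then $\Omega-w_r^2$ is $O(\lambda/r)$ in $L_1(da)$. The smooth function $y\mapsto\int w(b)w(by)\,db$ attains its maximum $1$ at $y=0$, and so $\int\Omega\,da=1+O((\lambda/r)^2)$. Suppose that for $|a|\leq r$,
\begin{equation}\label{form}
    F(a,z)=F_0(z)+F_1(a,z)+O(e_\lambda),\qquad F_0=O(1),\quad F_1=O(\theta),\quad \int w_r^2F_1\,da=0.
\end{equation}
It follows that
\begin{equation}\label{average}
    \int\Omega(a,z)F(a,z)\,da=F_0(z)+O(e_\lambda).
\end{equation}

(i) In the integral defining $K_\lambda$ at the point $\phi_p(a)$, substitute $y=\delta_\lambda^{-1}\Xi_p(a,\delta_\lambda z)$ for the integration variable. This gives
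\[
    W_pK_\lambda W_p^*f(a)=\int\Omega(a,z)F(a,z)f(a\,\delta_\lambda z)\,dz,\qquad
    F(a,z)=g(p,a,\delta_\lambda z)\,k(\phi_p(a),y,\lambda).
\]
Here $g$ collects the cutoffs and Jacobians. It is a smooth function, independent of $r$ and $\lambda$, with $g(p,0,0)=\chi(p)^2$. Since $\Pi$ is convolution by an $L_2$ function, computing the trace from the kernels gives the stated identity with $B_{p,\lambda}=\Op^p_\lambda(\int\Omega F\,da)$.

By Lemma \ref{taylor},
\[
    y=\alpha_{p,\lambda}z+\lambda^{1-m}(N_p(a)-\bar N_p)z+O(e_\lambda).
\]
Replacing the last arguments of $g$ and $k$ by zero costs $O(\lambda)$. Now expand to first order in $(a,y)$ about $(0,\alpha_{p,\lambda}z)$. Up to $O(e_\lambda)$, the first order terms are linear in $a$ and in $\lambda^{1-m}(N_p(a)-\bar N_p)$. Both quantities are $O(\theta)$ and have mean zero against $w_r^2$. So \eqref{form} holds with $F_0=\chi(p)^2\kappa_p\circ\alpha_{p,\lambda}$, and \eqref{average} proves (i).

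(ii) Write out $\int\langle A_{p,\lambda}W_pu,W_pv\rangle\,dp$ as an integral in $(p,a,z)$. For fixed $a$, change variables to $x=\phi_p(a)$ and $y=\delta_\lambda^{-1}\Xi_p(a,\delta_\lambda z)$. The operator on the left of (ii) becomes $\Op_\lambda(\tilde k)$, where
\[
    \tilde k(x,y)=\int w_r(a)\,w_r(a\cdot_p\delta_\lambda z)\,\tilde g(x,a,\delta_\lambda y)\,\kappa_p(\alpha_{p,\lambda}z)\,da.
\]
Here $\tilde g$ is smooth with $\tilde g(x,0,0)=\chi(x)^2$, while $p=\phi_x(-a)$ and $z=y-\lambda^{1-m}N_p(a)y+O(e_\lambda)$.

The point $p$ is within $O(r)$ of $x$, and $z-y=O(\theta)$. For $|b|\leq1$ we therefore have
\[
    b\cdot_p\delta_{\lambda/r}z-b\cdot_x\delta_{\lambda/r}y=O(\theta\lambda/r).
\]
So $w_r(a\cdot_p\delta_\lambda z)$ can be replaced by $w_r(a\cdot_x\delta_\lambda y)$, at the cost of $O(e_\lambda)$ in $\tilde k$. Replacing $N_p$ and $\bar N_p$ by $N_x$ and $\bar N_x$ costs $O(r\theta)$, and hence
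\[
    \alpha_{p,\lambda}z=y-\lambda^{1-m}(N_x(a)-\bar N_x)y+O(e_\lambda).
\]
The same first order expansion as in (i) shows that $\tilde g\,\kappa_p(\alpha_{p,\lambda}z)$, as a function of $(a,y)$, has the form \eqref{form} with $F_0=\chi(x)^2\kappa_x$. We conclude by \eqref{average} on $G_x$, since $k(x,\cdot,\lambda)=\kappa_x+O(\lambda)$.
\end{proof}

\section{Riesz means and the trace theorem with remainder}\label{proof_section}
\begin{proposition}\label{riesz}
Let $0<\gamma<\gamma_H$ and $c=\Res(T_+)/Q$. There is a constant $b$ such that
\begin{equation}\label{riesz_formula}
    R(s,T)=c\log(1/s)+b+O(s^\gamma),\qquad s\to0.
\end{equation}
\end{proposition}
\begin{proof}
\emph{Choice of scales.} Let $s$ be small, and put
\[
    h=s^{1/Q},\qquad \rho=h^{\gamma_H},\qquad I=[h\rho,h/\rho],\qquad r=h\rho^{-1-Q/2},\qquad q=\max\{Q/2,m-1\}.
\]
By \eqref{exponent}, $1/\gamma_H=m(1+Q/2)+q$. For $\lambda\in I$ we therefore have
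\[
    \lambda/r\leq\rho^{Q/2},\qquad \theta=(h/\lambda)^{m-1}\rho^q\leq1.
\]
Taking $\lambda=h$ in $r\leq\theta$ gives $r^2\leq\rho^Q=s^{\gamma_H}$. So Lemma \ref{symbols} applies throughout $I$, and
\[
    e_\lambda\leq2s^{\gamma_H}\quad(h\leq\lambda\leq h/\rho),\qquad\quad
    \lambda^Qe_\lambda\leq2s^{1+\gamma_H}\quad(h\rho\leq\lambda\leq h).
\]
For the second bound, note that $\lambda^Q\theta^2$ is monotone in $\lambda$ and is at most $s\rho^Q$ at both endpoints.

Call an operator \emph{negligible} if it is $E'+E''$ with $\|E'\|_1=O(s^\gamma)$ and $\|E''\|=O(s^{1+\gamma})$. By Lemma \ref{scale} and the last display, the errors in Lemma \ref{symbols} become negligible after integration over $I$ against $\lambda^Q\,d\lambda/\lambda$.

Let $A_p=\int_I\lambda^QA_{p,\lambda}\,d\lambda/\lambda$. It is self-adjoint and has the same counting function as $\sigma_p^I$. Thus $n(v,A_p)\leq C/v$ by \eqref{weak}, and $\|A_p\|_1=O(\log(1/s))$ by Lemma \ref{scale}. We claim that
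\begin{equation}\label{comparison}
    R(t,T^I)=\int_MR(t,\sigma_p^I)\,dp+O(s^\gamma),\qquad s\leq t\leq2s.
\end{equation}

\emph{Upper bound.} By Lemma \ref{symbols}(ii), $T^I$ differs from $A:=\sum_U\int_UW_p^*A_pW_p\,dp$ by a negligible operator. By \eqref{variational}, $R(t,T^I)\leq R(t',A)+O(s^\gamma)$, where $t'=t-Cs^{1+\gamma}$. From \eqref{resolution},
\[
    A-t'\leq\sum_U\int_UW_p^*(A_p-t')_+W_p\,dp.
\]
Hence, by \eqref{variational} and \eqref{mass},
\[
    R(t',A)\leq\sum_U\int_U\big(\chi_U(p)^2+O(r^2)\big)R(t',A_p)\,dp=\int_MR(t,\sigma_p^I)\,dp+O(s^\gamma).
\]

\emph{Lower bound.} Let $\Pi_p=1_{(t,\infty)}(A_p)$, so that $\tau_p(\Pi_p)=O(1/s)$. Then $\tau_p(\Pi_pE)=O(s^\gamma)$ for negligible $E$. By \eqref{resolution}, the operator $\Gamma=\sum_U\int_UW_p^*\Pi_pW_p\,dp$ satisfies $0\leq\Gamma\leq1$. By \eqref{variational}, Lemma \ref{symbols}(i) and \eqref{mass},
\[
    R(t,T^I)\geq\Tr(\Gamma(T^I-t))=\sum_U\int_U\chi_U(p)^2\,\tau_p(\Pi_p(A_p-t))\,dp+O(s^\gamma).
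\]
Since $\tau_p(\Pi_p(A_p-t))=R(t,\sigma_p^I)$, this proves \eqref{comparison}.

\emph{Removal of the truncation.} The scales $\lambda<h\rho$ contribute $O(s^{1+\gamma_H})$ in operator norm to $T$ and to $\sigma_p$. For the scales $\lambda>h/\rho$, use \eqref{tail} with $u^Q=s^{\gamma-1}$. As $uh/\rho=s^{-(\gamma_H-\gamma)/Q}$, their contribution has norm $O(s^2)$ on the complement of a projection of trace $O(s^{\gamma-1})$. So Lemma \ref{stability} applies to the pairs $(T,T^I)$ and $(\sigma_p,\sigma_p^I)$. Together with \eqref{comparison} and \eqref{homogeneity}, it gives
\[
    R(s,T)-R(t,T)=\int_M\int_s^tn(v,\sigma_p)\,dv\,dp+O(s^\gamma)=c\log(t/s)+O(s^\gamma)
\]
for $s\leq t\leq2s$. Summing over dyadic intervals shows that $R(s,T)+c\log s$ has a limit $b$ as $s\to0$, and differs from it by $O(s^\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $c_\pm=\Res(T_\pm)/Q$. Proposition \ref{riesz} for $\pm T$, together with Lemma \ref{tauberian} in the appendix, gives \eqref{sums} and \eqref{weyl}. It also gives $n(s,\pm T)=c_\pm/s+O(s^{-1+\gamma/2})$.

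We next prove \eqref{signed} with $c_+-c_-$ in place of $\Res(T)/Q$. If $c_+=c_-=0$, then $\lambda(n,T)=O(n^{-1-\gamma/2})$ and there is nothing more to show. Otherwise
\[
    s:=|\lambda(N,T)|=(c_++c_-)N^{-1}\big(1+O(N^{-\gamma/2})\big).
\]
The eigenvalues of modulus greater than $s$ have sum
\[
    R(s,T)+s\,n(s,T)-R(s,-T)-s\,n(s,-T)=(c_+-c_-)\log(1/s)+\mathrm{const}+O(s^{\gamma/2}).
\]
There are $O(s^{-1+\gamma/2})$ eigenvalues of modulus exactly $s$, and they contribute $O(s^{\gamma/2})$. This proves the formula. Comparison with \eqref{mcdonald} gives $c_+-c_-=\Res(T)/Q$.
\end{proof}

\section{Obstructions to a better remainder}\label{optimal_section}
By Lemma \ref{tauberian}, if $\Res(T_+)>0$ and $0<\gamma<1$, then \eqref{sums} for $T_+$ is equivalent to \eqref{riesz_formula}. We work with the latter.

\subsection{An obstruction on every manifold}\label{universal}
For a nonzero real $\chi\in C^\infty(M)$, the operator $S=\chi P^{-1}\chi$ is positive. The residue density of $S^Q$ is $\chi^{2Q}$ times that of $P^{-Q}$. Thus $\Res(S^Q)>0$.

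\begin{proof}[Proof of Theorem \ref{optimal}(i)]
Form $S_1$ and $S_2$ in this way from functions with disjoint supports. The positive operators $S_1^Q$ and $S_1^Q+S_2^{Q+1}$ lie in $\Psi_H^{-Q}(M)$ and have the same positive residue. Suppose that both satisfy \eqref{riesz_formula} for some $\gamma>1/(Q+1)$. Since $S_1S_2=0$, subtraction gives $R(s,S_2^{Q+1})=\mathrm{const}+O(s^\gamma)$.

On the other hand, \eqref{weyl} for $S_2^Q$ gives $n(s,S_2^{Q+1})\asymp s^{-Q/(Q+1)}$. Hence $R(s,S_2^{Q+1})-R(2s,S_2^{Q+1})\asymp s^{1/(Q+1)}$, a contradiction. So one of the two operators has the required property.
\end{proof}

\subsection{A manifold of depth three}
The example uses a planar magnetic field that vanishes on a circle. States concentrated near the circle meet only a small field, but they enclose a flux that shifts their eigenvalues. Fields vanishing on a curve were related to sub-Riemannian spectral theory by Montgomery \cite{Montgomery}. For the Aharonov--Bohm effect in spectral asymptotics, see \cite{ER}. The notation introduced below is local to this section.

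Let $M=(\Rl/2\pi\Itgr)^7$, with Lebesgue density and coordinates $(q_1,q_2,v,u_1,u_2,z,x)$. Choose intervals $I_k\subset(0,1)$ of length comparable to $k^{-2}$ whose doubles are disjoint. Let $e(x)$ be a smooth real function equal to $\exp(-k)$ on $I_k$. It exists because $\exp(-k)$ decays faster than every power of $k$. Let $a$ be a smooth real periodic function with $a(t)=t$ for $|t|\leq2$, and write $a_j=a(q_j)$. Define
\begin{gather*}
    X_1=\partial_{q_1},\qquad
    X_2=\partial_{q_2}+a'(q_2)\Big(a_1\partial_v+\tfrac12a_1^2\partial_{u_1}+a_1a_2\partial_{u_2}+e(x)\big(\tfrac16a_1^3+\tfrac12a_1a_2^2\big)\partial_z\Big),\\
    V=\partial_v+a_1\partial_{u_1}+a_2\partial_{u_2}+\tfrac12e(x)(a_1^2+a_2^2)\partial_z,\\
    U_j=\partial_{u_j}+e(x)a_j\partial_z,\qquad Z=\partial_z,\qquad Z'=\partial_x.
\end{gather*}
These fields form a global frame and are divergence-free. Give $X_1,X_2,V$ weight $1$, give $U_1,U_2$ weight $2$, and give $Z,Z'$ weight $3$. We have
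\[
    [X_1,X_2]=a'(q_1)a'(q_2)V,\qquad [X_j,V]=a'(q_j)U_j.
\]
Thus $[H^1,H^1]\subseteq H^2$, which is the only condition to check. We obtain a Carnot manifold of depth three with $Q=13$. The bracket $[X_1,X_2]$ vanishes in the osculating groups.

Fix $\gamma>1/20$. We may assume that $\gamma\leq1/14$. For each $k$ put
\[
    \epsilon=\exp(-k),\qquad \eta=\epsilon^{(40\gamma-2)/466},\qquad \mu=\eta^9\epsilon^{-3},\qquad \beta=\eta^{118}.
\]
Note that $\eta^{466}\geq\epsilon$. Let $g(x)$ be a smooth real function equal to $\eta^3$ on $I_k$. Fix a multiple $K$ of $6$ such that $\eta^{2K}\leq\epsilon^{100}$ for all $k$.

Write $\hat Y=-iY$ for each field $Y$ of the frame, and $w(Y)$ for its weight. As in Subsection \ref{single}, let $\Delta=1+\sum_Y\hat Y^{2K/w(Y)}$ and $P=\Delta^{1/2K}$. The differential operators
\[
    \Cc=\hat U_1^2+\hat U_2^2-2e(x)\hat Z\hat V,\qquad \Jc=\hat U_1\hat X_2-\hat U_2\hat X_1-\tfrac12\hat V^2
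\]
are symmetric, of orders $4$ and $3$. Let $G=(P^{-2}\Cc P^{-2})^{13}P^{-13/2}$, and define self-adjoint elements of $\Psi_H^{-13}(M)$ by
\[
    T'=G^*gG,\qquad T_t=G^*P^{-3/2}\Jc P^{-3/2}G+tT'+c_0S^{13}.
\]
Here $S=\chi P^{-1}\chi$, with $\chi=\chi(x)$ nonzero and vanishing on $(0,1)$. We take $c_0$ so large that $\Res(T_t)>0$ for $0\leq t\leq1$. Then $\Res((T_t)_+)>0$ for these $t$.

\begin{lemma}\label{cluster}
For large $k$ and each $t\in[0,1]$ there are a number $s(t)\asymp\epsilon^{40}$ and a subspace $\mathcal V\subset L_2(M)$, of dimension at least a constant times $k^{-2}\beta\eta^{111}\epsilon^{-38}$, such that
\[
    \|(T_t-s(t))\psi\|\lesssim\beta^2\epsilon^{40}\|\psi\|,\qquad
    \langle T'\psi,\psi\rangle\gtrsim\eta^3\epsilon^{39}\|\psi\|^2,\qquad \psi\in\mathcal V.
\]
The implied constants do not depend on $k$ or $t$.
\end{lemma}
\begin{proof}
\emph{Reduction to a magnetic field.} All our operators commute with translations in $(v,u_1,u_2,z)$. Consider the Fourier mode $\exp(i(\xi_0v+\xi\cdot u+\zeta z))$, where $(\xi_0,\xi,\zeta)\in\Itgr\times\Itgr^2\times\Itgr$, and put $b=\epsilon\zeta$. We require that
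\[
    \mu^3\eta^{-3}\leq\zeta\leq2\mu^3\eta^{-3},\qquad |\xi_1|,|\xi_2|\leq b,\qquad \rho_0^2:=b^{-2}(\xi_1^2+\xi_2^2-2b\xi_0)>0.
\]
Then $b\asymp\mu^{8/3}$. Let $(\rho,\vartheta)$ be polar coordinates for $y=q+\xi/b$. On this mode, in the region $|q_1|,|q_2|\leq2$, $x\in I_k$, we have
\[
    \hat U_j=by_j,\qquad \hat V=B:=\tfrac b2(\rho^2-\rho_0^2),\qquad \Cc=b^2\rho_0^2.
\]
The $\hat X_j$ are magnetic derivatives for the field $B$. After a gauge transformation, their potential is
\[
    \tfrac b8(\rho^4-2\rho_0^2\rho^2)\,d\vartheta=\Big(\frac{B^2}{2b}-\Phi\Big)d\vartheta,\qquad \Phi:=\tfrac18b\rho_0^4.
\]
In this gauge, therefore, $\Jc=b(-i\partial_\vartheta-\Phi)$.

\emph{The subspace.} Choose the integer $n$ for which $J:=n+t\eta^3/\epsilon\in[1,2)$. Since $\eta^3/\epsilon=\mu^{1/3}$, we have $n=O(\mu^{1/3})$. The function $\Phi^{13}(J-\Phi)$ has a critical point at $\Phi_*=13J/14$. Keep only the modes with $|\Phi-\Phi_*|\leq\beta$. For these, $\rho_0\asymp\mu^{-2/3}$.

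Fix a nonzero $\varphi\in C_c^\infty(-1,1)$. In each remaining mode, and in the above gauge, take the functions
\[
    \psi=\exp(in\vartheta)\,\varphi(\mu(\rho-\rho_0))\,f(x).
\]
Here $f$ ranges over the span of a maximal family of disjointly supported translates of $\varphi(\mu^3x)$ inside $I_k$. These functions are supported in the region considered above. Let $\mathcal V$ be the sum of these spaces over all the modes.

There are $\asymp\mu^3\eta^{-3}$ choices of $\zeta$ and $\asymp b^2$ choices of $\xi$. Since $b^2\rho_0^2=(8b^3\Phi)^{1/2}$, there are then $\asymp\beta b^{1/2}$ choices of $\xi_0$; this number tends to infinity. The space of functions $f$ has dimension $\asymp k^{-2}\mu^3$. Therefore
\[
    \dim\mathcal V\asymp k^{-2}\beta\eta^{-3}\mu^{38/3}=k^{-2}\beta\eta^{111}\epsilon^{-38}.
\]

\emph{The estimates.} Different modes are orthogonal and invariant, so we may take $\psi$ in a single mode, with $\|\psi\|=1$. We have exactly
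\[
    \Cc\psi=(8b^3\Phi)^{1/2}\psi,\qquad \Jc\psi=b(n-\Phi)\psi,\qquad g\psi=\eta^3\psi,\qquad S\psi=0.
\]
On the support of $\psi$ we have $\hat V=O(\mu)$ and $\hat U_j=O(\mu^2)$. The derivatives of order $i$ of the Cartesian components of the potential are $O(b\rho_0^{3-i})=O(\mu^{1+i})$. In $L_2$ norm, each $q$-derivative of $\psi$ costs a factor $O(\mu)$, because $n/\rho_0=O(\mu)$. Each $x$-derivative costs $O(\mu^3)$. Hence $\|(\Delta-\zeta^{2K/3})\psi\|\lesssim\mu^{2K}\leq\eta^{2K}\zeta^{2K/3}$.

Also $\Delta\geq\zeta^{2K/3}$ on the whole mode. The spectral theorem now gives, in $L_2$ norm,
\[
    \zeta^{-\alpha/3}P^\alpha\psi=\psi+O(\epsilon^{100})\qquad\text{for each fixed }\alpha\leq2K.
\]
The operator $P^{-2}\Cc P^{-2}$ has order zero, so it is bounded. Thus
\[
    P^{-2}\Cc P^{-2}\psi=\zeta^{-2/3}P^{-2}\Cc\psi+O(\epsilon^{100})=\zeta^{-4/3}(8b^3\Phi)^{1/2}\psi+O(\epsilon^{100}).
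\]
In the same way, $P^{-3/2}\Jc P^{-3/2}\psi=\epsilon(n-\Phi)\psi+O(\epsilon^{100})$. Multiplying these relations between bounded operators, we obtain
\[
    T'\psi=\eta^3(8\epsilon^3\Phi)^{13}\psi+O(\epsilon^{100}),\qquad
    T_t\psi=8^{13}\epsilon^{40}\Phi^{13}(J-\Phi)\psi+O(\epsilon^{100}).
\]
Take $s(t)=8^{13}\epsilon^{40}\Phi_*^{13}(J-\Phi_*)$. The lemma follows because $\Phi_*$ is a critical point and $|\Phi-\Phi_*|\leq\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(ii)]
Suppose that \eqref{riesz_formula} holds with exponent $\gamma$ for every $T_t$, $0\leq t\leq1$. For an integer $L$, consider the set of $t$ for which $R(s,T_t)$ is within $Ls^\gamma$ of some affine function of $\log s$ on $(0,1]$. These sets are closed and cover $[0,1]$. By Baire's theorem, one of them contains an interval. Let $E$ be the middle third of that interval.

Let $k$ be large. Put $\omega=C_1\beta^2\eta^{-3}\epsilon$, with a constant $C_1$ to be fixed below, and
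\[
    D(t,s)=R(s,T_{t+\omega})+R(s,T_{t-\omega})-2R(s,T_t)\geq0.
\]
We bound $D(t,s(t))$ from below and from above.

Let $\Pi$ be the projection onto the space $\mathcal V$ of Lemma \ref{cluster}. Put $A=T_t-s(t)$ and $A'=(1-\Pi)A(1-\Pi)$. Then $\|A-A'\|_1\leq2\|A\Pi\|_1$. The finite rank projection $\Gamma=1_{(0,\infty)}(A')$ is orthogonal to $\Pi$, and $\Tr(\Gamma A)=\Tr(A'_+)\geq\Tr(A_+)-2\|A\Pi\|_1$. In \eqref{variational}, test $T_{t+\omega}$ with $\Gamma+\Pi$ and $T_{t-\omega}$ with $\Gamma$. This gives
\[
    D(t,s(t))\geq\omega\Tr(\Pi T')-5\|A\Pi\|_1.
\]
For sufficiently large $C_1$, Lemma \ref{cluster} yields
\begin{equation}\label{lower}
    D(t,s(t))\gtrsim\beta^2\epsilon^{40}\dim\mathcal V\gtrsim k^{-2}\eta^{465}\epsilon^2\qquad\text{for every }t\in[0,1].
\end{equation}

For fixed $s<1/2$, the function $t\mapsto R(s,T_t)$ is convex, and it is $O(\log(1/s))$ on bounded sets by \eqref{weak}. So its Lipschitz constant on $[-1,2]$ is $O(\log(1/s))$. In the integral of its second difference over $E$, everything cancels except first differences integrated over intervals of length $\omega$ at the two ends. Hence
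\[
    \int_ED(t,s)\,dt\lesssim\omega^2\log(1/s).
\]
Choose $s_1,s_2\asymp\epsilon^{40}$ with $s_1\leq s(t)\leq s_2$ for all $t$. Then some $t\in E$ satisfies $D(t,s_1)+D(t,s_2)\lesssim k\omega^2$. By the choice of $E$, the function $D(t,s)$ is affine in $\log s$ up to an error $4Ls^\gamma$. Therefore
\[
    D(t,s(t))\lesssim k\omega^2+\epsilon^{40\gamma}\lesssim k\eta^{466}\epsilon^2.
\]
Since $k^3\eta\to0$, this contradicts \eqref{lower}.
\end{proof}

\appendix
\section{From Riesz means to eigenvalues}
The following elementary Tauberian lemma is standard.

\begin{lemma}\label{tauberian}
Let $A\geq0$ be compact, let $c\geq0$ and let $0<\gamma<1$. Suppose that $R(s,A)=c\log(1/s)+b+O(s^\gamma)$ as $s\to0$. Then
\[
    n(s,A)=cs^{-1}+O(s^{-1+\gamma/2}),\qquad \lambda(n,A)=cn^{-1}+O(n^{-1-\gamma/2}),
\]
and there is a constant $b'$ such that
\[
    \Sigma(N):=\sum_{n<N}\lambda(n,A)=c\log N+b'+O(N^{-\gamma}).
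\]
If $c>0$, the last formula conversely implies the hypothesis, for some $b$.
\end{lemma}
\begin{proof}
Since $n(\cdot,A)$ is non-increasing,
\[
    \frac{R(s,A)-R(s+u,A)}{u}\leq n(s,A)\leq\frac{R(s-u,A)-R(s,A)}{u},\qquad 0<u<s.
\]
If $c=0$, take $u=s/2$. Then $n(s,A)=O(s^{\gamma-1})$, so $\lambda(n,A)=O(n^{-1-\gamma})$, and all three conclusions follow.

If $c>0$, take $u=s^{1+\gamma/2}$. This gives the formula for $n(s,A)$, and inversion gives the formula for $\lambda(n,A)$. Next,
\[
    \Sigma(N)=\min_{s>0}\,(R(s,A)+Ns),\qquad R(s,A)=\max_{N\geq0}\,(\Sigma(N)-Ns).
\]
The minimum is attained at $s=\lambda(N,A)\asymp1/N$, and the minimum of $c\log(1/s)+Ns$ is attained at $s=c/N$. At both points the error in $R(s,A)$ is $O(N^{-\gamma})$. This proves the formula for $\Sigma(N)$.

Conversely, that formula gives $\Sigma(2N)-\Sigma(N)\to c\log2$, so $\lambda(N,A)\asymp1/N$. The maximum above is therefore attained at $N=n(s,A)\asymp1/s$. Comparing with $N=\lfloor c/s\rfloor$ in the same way gives the formula for $R(s,A)$.
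\end{proof}

\end{document}
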